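\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharp Stability for Matchings in $k$-Partite $k$-Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of F\"uredi, a $k$-partite $k$-graph with maximum degree at most $r$ and matching number $\nu$ has at most $(k-1)r\nu$ edges. We prove, for all $k\geq3$ and $r\geq2$, that it has at most $((k-1)r-1)\nu+t$ edges, where $t$ counts the components that are truncated projective planes with every edge repeated $r/(k-1)$ times. This is best possible for $k=3$ and every $r$, and also whenever such components exist. It extends the stability theorems of Haxell and Narins to irregular hypergraphs and to all uniformities, and it replaces their coefficients $22r-\frac{77}{3}$ and $72r^2-150r+77$ by $2r-1$. For large $r$ we lower both to $(1+o(1))r$, which is asymptotically optimal. We also prove a stability theorem whose constant does not depend on $r$.
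\end{abstract}

\section{Introduction}

K\"onig's Theorem shows that a bipartite multigraph with maximum degree $r$ and matching number $\nu$ has at most $r\nu$ edges. We are concerned with the corresponding bound for hypergraphs, and with the hypergraphs that nearly attain it.

A \emph{$k$-graph} is a finite $k$-uniform hypergraph in which parallel edges are allowed. It is \emph{$k$-partite} if its vertex set splits into $k$ classes, each meeting every edge exactly once. We write $\abs{\cH}$ for the number of edges of $\cH$, counted with multiplicity, $\nu(\cH)$ for its matching number, and $\nu^*(\cH)$ for its fractional matching number. Throughout, $k\geq3$ and $q=k-1$.

\begin{thm}[F\"uredi~\cite{furedi}]\label{thm:furedi}
If $\cH$ is a $k$-partite $k$-graph, then $\nu^*(\cH)\leq q\nu(\cH)$. In particular, if $\cH$ has maximum degree at most $r$, then $\abs{\cH}\leq qr\nu(\cH)$.
\end{thm}

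A \emph{truncated projective plane} of order $q$ is a $k$-partite $k$-graph $\cP$ with $q$ vertices in each class, in which any two vertices of different classes lie in exactly one edge. For $q=2$ this is the truncated Fano plane $\cF$, with edges $abz$, $ayc$, $xbc$ and $xyz$. Giving each edge of $\cP$ a positive multiplicity produces what we call a \emph{plane}. If all the multiplicities equal $s$, we denote the plane by $s\cdot\cP$, and we call $\frac rq\cdot\cP$ a \emph{full plane}. A full plane is $r$-regular and has $qr$ pairwise intersecting edges, so disjoint unions of full planes attain the bound in Theorem~\ref{thm:furedi}.

Haxell and Narins proved that for $k=3$ these examples are stable.

\begin{thm}[Haxell and Narins~\cite{HN}]\label{thm:HN}
Let $r\geq2$ and $\varepsilon\geq0$. Let $\cH$ be a $3$-partite $3$-graph in which one class consists of $n$ vertices of degree at least $r$, and all other vertices have degree at most $r$. If $\nu(\cH)\leq(1+\varepsilon)\frac n2$, then $\cH$ contains at least $(1-(72r^2-150r+77)\varepsilon)\frac n2$ disjoint copies of $\frac r2\cdot\cF$. If $\cH$ is $r$-regular, the coefficient of $\varepsilon$ may be lowered to $22r-\frac{77}{3}$.
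\end{thm}

Our main result needs no lower bound on the degrees, and it holds in every uniformity.

\begin{thm}\label{main}
Let $k\geq3$ and $r\geq2$. Let $\cH$ be a $k$-partite $k$-graph with maximum degree at most $r$, and let $t$ be the number of its components that are full planes. Then
\[
\abs{\cH}\leq(qr-1)\nu(\cH)+t.
\]
\end{thm}

This is sharp for $k=3$ and every $r$. For larger $k$ it is sharp, for all $0\leq t\leq\nu$, whenever a full plane exists (see Section~\ref{last}). The case $k=3$, $r=2$ is a consequence of Brooks' Theorem. Related bounds were given by Chv\'atal and Hanson~\cite{CH} for graphs and by Khare~\cite{khare} for linear $3$-graphs.

\begin{cor}\label{cor:main}
Let $k\geq3$, $r\geq2$ and $\varepsilon\geq0$. Let $\cH$ be a $k$-partite $k$-graph in which one class $A$ consists of $n$ vertices of degree at least $r$, and all other vertices have degree at most $r$. If $\nu(\cH)\leq(1+\varepsilon)\frac nq$, then $\cH$ contains at least $(1-(qr-1)\varepsilon)\frac nq$ disjoint full planes. If $\cH$ is $r$-regular, these are components.
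\end{cor}

\begin{proof}
Delete edges until every vertex of $A$ has degree exactly $r$. Then $rn$ edges remain, and Theorem~\ref{main} gives $t\geq rn-(qr-1)(1+\varepsilon)\frac nq$.
\end{proof}

Thus both coefficients in Theorem~\ref{thm:HN} can be replaced by $2r-1$. Neither can be replaced by anything less than $r$, as the constructions in~\cite{HN} show. We do not determine the best coefficient for a fixed $r\geq3$, but we do find it asymptotically, under the weaker of the two degree conditions.

\begin{thm}\label{main2}
For every $\xi>0$ there is an $r_0$ such that, for $k=3$ and $r\geq r_0$, Corollary~\ref{cor:main} holds with $(1+\xi)r$ in place of $qr-1$.
\end{thm}

Any statement that counts full planes is empty once $\varepsilon\geq1/r$. If we accept planes that are only nearly full, then the dependence on $r$ disappears.

\begin{thm}\label{main3}
For every $k\geq3$ there is a constant $\kappa=\kappa(k)$ with the following property. Let $r\geq2$, let $\cH$ be a $k$-partite $k$-graph with maximum degree at most $r$, and put $\Lambda=qr\nu(\cH)-\abs{\cH}$. Then $\cH$ contains vertex-disjoint planes $\cP_1,\dots,\cP_t$ with
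\[
\sum_{i=1}^t\abs{\cP_i}\geq qr\nu(\cH)-\kappa\Lambda.
\]
\end{thm}

For example, if $\cH$ is regular with $n$ vertices in each class and $\nu(\cH)\leq(1+\varepsilon)\frac nq$, then all but a $\kappa\varepsilon$ fraction of its edges lie in disjoint planes.

The proof in~\cite{HN} rests on the topological version of Hall's Theorem. We instead count the edges around a well-chosen matching, in the manner of Fajtlowicz's bound on the independence number~\cite{faj} and of the local search analysis of Hurkens and Schrijver~\cite{HS}. Such a count reduces the problem to intersecting hypergraphs. Section~\ref{tool} sets up the tools, and Section~\ref{inter} finds the few intersecting hypergraphs for which the count is too weak. In Section~\ref{stab} we deal with these and prove Theorem~\ref{main}. Theorems~\ref{main3} and~\ref{main2} are proved in Section~\ref{large}, and Section~\ref{last} gives constructions, consequences and an open problem.

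\section{Tools}\label{tool}

A subgraph of $\cH$ is a submultiset of its edges, and we ignore isolated vertices. We write $d_\cH(v)$ for the degree of $v$ and $\mu(e)$ for the multiplicity of $e$. A hypergraph is \emph{intersecting} if any two of its edges meet.

\begin{defn}
For an edge $e$ of $\cH$, let
\[
\sigma_\cH(e)=\sum_{f\in\cH:\,f\cap e\neq\emptyset}(\abs{e\cap f}-1).
\]
For a nonempty intersecting $k$-graph $\cK$, let $\sigma(\cK)=\max_e\sigma_\cK(e)$ and $\psi(\cK)=\abs{\cK}-\sigma(\cK)$.
\end{defn}

The sum includes $f=e$, so $\sigma_\cH(e)\geq q$. It does not increase on passing to a subgraph. The number of edges meeting $e$, including $e$ itself, is
\begin{equation}\label{eq:nbhd}
\sum_{v\in e}d_\cH(v)-\sigma_\cH(e).
\end{equation}

We will use the following standard property of planes.

\begin{lem}\label{lem:plane}
Let $\cP$ be a truncated projective plane in a $k$-partite $k$-graph. Any two edges of $\cP$ meet in exactly one vertex, and an edge that meets all edges of $\cP$ is a copy of one of them.
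\end{lem}

\begin{proof}
Two edges of $\cP$ share at most one vertex, so each of the $q^2$ edges meets $k(q-1)=q^2-1$ others. Now let $f$ meet all of them, and let $v\in f\cap V(\cP)$. Each of the other $q$ vertices of $f$ lies in at most $q-1$ of the $q^2-q$ edges avoiding $v$. Hence $f\subseteq V(\cP)$, and no edge avoiding $v$ contains two vertices of $f$. As $v$ was arbitrary, the edge of $\cP$ through two vertices of $f$ contains all of $f$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{main2}. It is based on the matroid form of Ryser's Conjecture for three matroids.

\begin{thm}[{Aharoni and Berger~\cite[Theorem 7.3]{AB}}]\label{thm:AB}
Suppose that three matroids on a finite set have no common independent set of size greater than $j$. Then the set can be written as $X_1\cup X_2\cup X_3$ so that the ranks of $X_i$ in the $i$th matroid sum to at most $2j$.
\end{thm}

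Loops are permitted here, since a loop of the $i$th matroid can be put into $X_i$ at no cost.

\begin{lem}\label{lem:leaf}
Let $\cH$ be a $3$-partite $3$-graph with classes $A$, $B$, $C$, and let $E_1$ be the set of edges whose vertex in $A$ has degree $1$. There is a function $y\colon V(\cH)\to\{0,1,2\}$ of total weight at most $2\nu(\cH)$ that puts weight at least $1$ on every edge and at least $2$ on every edge of $E_1$.
\end{lem}

\begin{proof}
Deleting the $A$-vertices from the edges of $E_1$ gives a bipartite multigraph $G$ on $B\cup C$. The subsets of $B$ missed by some maximum matching of $G$ are the independent sets of the dual of a transversal matroid. Its rank function is $\rho(X)=\abs X+\nu(G-X)-\nu(G)$. The same holds for $C$. Define three matroids on $\cH\setminus E_1$. In the first, a set of edges is independent if its $A$-vertices are distinct. In the second and third, its $B$-vertices, respectively $C$-vertices, must be distinct and independent in the matroid just described.

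Let $N$ be a common independent set. There are maximum matchings $M_1$ and $M_2$ of $G$ missing $V(N)\cap B$ and $V(N)\cap C$, respectively. By the Mendelsohn--Dulmage Theorem~\cite{MD}, a single matching of $G$ covers both $V(M_1)\cap B$ and $V(M_2)\cap C$. It has $\nu(G)$ edges, so it covers nothing else. The corresponding edges of $E_1$ extend $N$ to a matching of $\cH$, and so $\abs N\leq\nu(\cH)-\nu(G)$.

Theorem~\ref{thm:AB} now gives $A'\subseteq A$, $B'\subseteq B$ and $C'\subseteq C$ that together meet every edge outside $E_1$ and satisfy
\[
\abs{A'}+\rho(B')+\rho(C')\leq2\nu(\cH)-2\nu(G).
\]
By K\"onig's Theorem, $B'$ extends to a vertex cover $B''$ of $G$ of size $\abs{B'}+\nu(G-B')=\rho(B')+\nu(G)$. Extend $C'$ to $C''$ in the same way. Let $y$ be the sum of the indicator functions of $A'$, $B''$ and $C''$.
\end{proof}

\section{Intersecting $k$-Graphs of Bounded Degree}\label{inter}

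Besides full planes, three configurations will need special treatment.

\begin{defn}
A \emph{block of type 1} is a full plane with one copy of one edge removed. The $k$ vertices of that edge, which have degree $r-1$, are its \emph{tips}.

For $k=3$ and odd $r$, a \emph{block of type 2} is a copy of $\frac{r-1}2\cdot\cF$.

For $k=3$ and even $r$, a \emph{triangle} has three \emph{core} vertices, each pair of which lies in $\frac r2$ edges. These are all its edges, and their third vertices are $\frac{3r}2$ distinct vertices outside the core, called its \emph{tips}.
\end{defn}

Truncated Fano planes and triangle-like configurations also make up the extremal hypergraphs for Ryser's Conjecture found by Haxell, Narins and Szab\'o~\cite{HNS}. The aim of this section is to prove the following lemma and an approximate version of it.

\begin{lem}\label{lem:exact}
Let $r\geq2$, and let $\cK$ be a nonempty intersecting $k$-partite $k$-graph with maximum degree at most $r$. Then $\psi(\cK)\leq(q-1)r$. Moreover, $\psi(\cK)\leq(q-1)r-2$ unless $\cK$ is a full plane, a block or a triangle.
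\end{lem}

\begin{proof}[Proof for $k=3$]
If $n_1(e)$ edges meet $e$ in exactly one vertex, then $\abs\cK-\sigma_\cK(e)=n_1(e)-\mu(e)$. We may assume $\psi(\cK)>0$, so some two edges meet in exactly one vertex $a$. There are three cases.

\noindent\emph{Case 1}. Every edge contains $a$.

Then $\psi(\cK)\leq r-2$.

Outside Case 1, an edge avoiding $a$ meets both of our two edges, so $\cK$ contains edges $abz$, $ayc$, $xbc$ on six distinct vertices. An edge meeting these three is $xyz$ or contains at least two of $a,b,c$. If $xyz$ is present, then every edge is a copy of one of these four. This leaves the next two cases.

\noindent\emph{Case 2}. $\cK$ is a plane.

Let $w=\abs\cK\leq2r$, and let $\mu\geq w/4$ be the largest multiplicity. Then $\psi(\cK)=w-2\mu\leq w/2\leq r$. Suppose $\psi(\cK)\geq r-1$, so that $w\geq2r-2$. If $w=2r-2$, then $\mu=\frac{r-1}2$ and $\cK$ is a block of type 2. If $w=2r-1$, then $\mu=\frac r2$ and $\cK$ is a block of type 1. If $w=2r$, then $\cK$ is full, since any two multiplicities sum to at most $r$.

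\noindent\emph{Case 3}. Every edge contains at least two of $a,b,c$.

For any edge $e=abz'$ with $z'\neq c$, the edges counted by $n_1(e)$ are those containing $c$ and exactly one of $a,b$. Therefore
\begin{equation}\label{eq:tri}
\psi(\cK)\leq d_\cK(c)-\mu(abc)-d_\cK(z')\leq r-1,
\end{equation}
and similarly for the other two pairs. If $\psi(\cK)=r-1$, then $a,b,c$ have degree $r$, all other vertices have degree $1$, and $abc$ is not an edge. So $\cK$ is a triangle.
\end{proof}

\begin{proof}[Proof for $k\geq4$]
Write $w=\abs\cK$, $\sigma=\sigma(\cK)$ and $d=d_\cK$, and let $\Delta$ be the maximum degree. By Theorem~\ref{thm:furedi}, $w=q\Delta-\delta$ with $\delta\geq0$. Fix a vertex $v$ of degree $\Delta$. Let $U$ be the union of the other $q$ classes, and let $d(uv)$ be the number of edges containing both $u$ and $v$. Put
\[
S=\sum_{f\ni v}\sum_{g\ni v}(\abs{f\cap g}-1),\qquad X=\sum_{f\ni v}\sum_{g\not\ni v}(\abs{f\cap g}-1).
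\]
Then $X\geq0$ and $S+X=\sum_{f\ni v}\sigma_\cK(f)\leq\Delta\sigma$. Double counting gives $\sum_{u\in U}d(uv)^2=S$ and $\sum_{u\in U}d(u)d(uv)=S+X+\Delta(w-\Delta)$. Hence
\begin{equation}\label{eq:square}
\sum_{u\in U}(q\,d(uv)-d(u))^2=q(q-2)S-2qX-2q\Delta(w-\Delta)+\sum_{u\in U}d(u)^2.
\end{equation}

If $\delta\geq\Delta$, then $\psi(\cK)\leq(q-1)\Delta-q$ and we are done. So let $\delta<\Delta$. In each class of $U$ the integers $q\,d(uv)-d(u)$ sum to $\delta$, so the left side of \eqref{eq:square} is at least $q\delta$. In each class we also have $\sum d(u)^2\leq(q-1)\Delta^2+(\Delta-\delta)^2$, with equality only if the class consists of $q$ vertices of degrees $\Delta,\dots,\Delta,\Delta-\delta$. Substituting these bounds gives
\begin{equation}\label{eq:key}
(q-2)(\Delta^2-S)+2X\leq\delta(\delta-1).
\end{equation}
Since $q\geq3$, we obtain $\sigma\geq S/\Delta\geq\Delta-\delta(\delta-1)/\Delta$. That is,
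\begin{equation}\label{eq:psi}
\psi(\cK)\leq(q-1)\Delta-\frac{\delta(\Delta+1-\delta)}{\Delta}.
\end{equation}
This proves the first assertion.

Suppose now that $\psi(\cK)\geq(q-1)r-1$. Then \eqref{eq:psi} forces $\Delta=r$ and $\delta\in\{0,1\}$. We have $\sigma\leq r$. For $\delta=1$ this is our supposition, and for $\delta=0$ it holds because $w+\sigma\leq kr$ by \eqref{eq:nbhd}. So $S\leq r^2$, and \eqref{eq:key} gives $S=r^2$ and $X=0$, with equality in the bounds used to derive it. This applies to every vertex $v$ of degree $r$. We conclude that
\begin{itemize}
\item every class consists of $q$ vertices of degrees $r,\dots,r,r-\delta$;
\item if $d(v)=r$ and $v\in f$, then $\sigma_\cK(f)=r$, and $f$ meets every edge avoiding $v$ exactly once.
\end{itemize}

Two nonparallel edges differ in some class, and there one of them has a vertex of degree $r$. So they meet exactly once. It follows that $\sigma_\cK(f)=q\mu(f)$, so every edge with a vertex of degree $r$ has multiplicity $r/q$. A vertex of degree $r$ therefore lies in $q$ distinct edges, exactly one of which passes through any given vertex of another class. If $\delta=0$, then $\cK$ is a full plane.

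If $\delta=1$, then any two vertices of degree $r-1$ lie together in $r-1-(q-1)\frac rq=\frac rq-1$ edges. These are too few to contain a vertex of degree $r$, so they are copies of the edge formed by all $k$ vertices of degree $r-1$. Adding one copy of this edge gives a full plane, so $\cK$ is a block of type 1.
\end{proof}

\begin{lem}\label{lem:approx}
There is a $\gamma=\gamma(k)\in(0,\frac1{20}]$ such that the following holds. Let $\cK$ be as in Lemma~\ref{lem:exact}, and suppose that $\psi(\cK)\geq(q-1)r-\lambda$, where $\lambda\leq\gamma r$. Then either
\begin{enumerate}
\item[(1)] $\cK$ is a plane with at least $qr-2\lambda$ edges, or
\item[(2)] $k=3$ and $\cK$ is \emph{spread}: it has a \emph{core} of one or three vertices of degree at least $(1-\gamma)r$, all its other vertices have degree at most $\gamma r$, and every edge has a vertex outside the core.
\end{enumerate}
\end{lem}

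\begin{proof}
For $k=3$, take $\gamma=\frac1{20}$ and consider the three cases above. In Case 1 we have $\abs\cK\geq(1-\gamma)r$, and every vertex other than $a$ has degree at most $\sigma(\cK)\leq\gamma r$. In Case 2 we have $\abs\cK\geq2\psi(\cK)$. In Case 3 the degree conditions follow from \eqref{eq:tri}, and $abc$ is not an edge, since otherwise $\sigma(\cK)\geq\abs\cK$.

Let $k\geq4$, and keep the notation of the previous proof. Suppose first that $\delta>\Delta/2$. Using \eqref{eq:psi} if $\delta<\Delta$, and $\psi(\cK)\leq w$ otherwise, we find that both $\Delta$ and $\delta$ are $(1+O(\gamma))r$. Hence $w=(q-1+O(\gamma))r$ and $\sigma=w-\psi(\cK)=O(\gamma)r$. By \eqref{eq:nbhd}, the squares of all the degrees sum to at most $w(w+\sigma)$, so $\sum_{u\in U}d(u)^2\leq w(w+\sigma)-\Delta^2$. The right side of \eqref{eq:square} is then at most $(-q(q-2)+O(\gamma))r^2$, which is impossible for small $\gamma$. So $\delta\leq\Delta/2$, and \eqref{eq:psi} gives $qr-w=q(r-\Delta)+\delta\leq2\lambda$.

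In particular, $q-2\gamma\leq\nu^*(\cK)\leq q$. A basic optimal fractional matching of $\cK$ saturates at most $kq$ vertices, so it is supported on at most $kq$ edges. Thus $\nu^*(\cK)$ belongs to a finite set depending only on $k$, and for small $\gamma$ it must equal $q$. Clearing denominators, we get an intersecting $k$-graph $\cK'$, made of copies of edges of $\cK$, with maximum degree at most some $r'\geq2$ and with $qr'$ edges. By \eqref{eq:nbhd} we have $\psi(\cK')\geq(q-1)r'$. Lemma~\ref{lem:exact} and the number of edges show that $\cK'$ is a plane. By Lemma~\ref{lem:plane}, so is $\cK$.
\end{proof}

\section{Stability}\label{stab}

In this section we prove Theorem~\ref{main}. Put $L=qr-1$. Every full plane in $\cH$ is a component, with $L+1$ edges and matching number $1$. So it suffices to prove that $\abs\cH\leq L\nu(\cH)$ when $\cH$ contains no full plane.

If $k=3$ and $r=2$, the line graph of $\cH$ has maximum degree at most $3$. Four pairwise intersecting edges would have $\psi=2$, and so would form a full plane by Lemma~\ref{lem:exact}. By Brooks' Theorem~\cite{brooks} the line graph is $3$-colourable, which gives the bound. From now on we exclude this case. Then blocks exist only if $r\geq3$, and triangles only if $r\geq4$.

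Let $\cH$ be a counterexample with as few edges as possible. Deleting all the edges that meet a matching $N$ lowers the matching number by at least $\abs N$, and it creates no full plane. Hence
\begin{equation}\label{eq:min}
\text{every nonempty matching $N$ meets more than $L\abs N$ edges of $\cH$.}
\end{equation}

Fix a maximal collection of edge-disjoint blocks and triangles in $\cH$, and call its members \emph{pieces}. Each piece has at most $L$ edges. Let $\cH_0$ consist of the edges that lie in no piece. Below, ``block'' and ``triangle'' refer to pieces, except when we apply Lemma~\ref{lem:exact}. Distinct blocks are vertex-disjoint, because $2(r-1)>r$. A core vertex of a triangle lies in no edge outside that triangle.

Our plan is to take one edge from every piece, but to leave the choice of that edge open wherever we can. The next lemma provides the necessary freedom.

\begin{lem}\label{lem:pieces}
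\begin{enumerate}
\item[(1)] An edge outside a block has at most one vertex in that block.
\item[(2)] No block shares a vertex with a triangle.
\item[(3)] Any $j\geq1$ triangles have at least $j+4$ tips between them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $f\notin\cQ$ has at least two vertices in the block $\cQ$. If $\cQ$ has type 1, these vertices are tips. Some tip $z$ is not in $f$, since $\cH$ has no full plane. Let $g$ be an edge of $\cQ$ whose only tip is $z$. The matching $\{f,g\}$ meets at most $L+2+(q-1)(r-1)\leq2L$ edges, contrary to \eqref{eq:min}.

Let $\cQ$ have type 2. If $f$ is parallel to an edge of $\cQ$, then it meets only $L$ edges. Otherwise, by Lemma~\ref{lem:plane}, some $g\in\cQ$ avoids $f$, and $\{f,g\}$ meets at most $(2r-2)+1+3+(r-1)\leq2L$ edges. Both contradict \eqref{eq:min}.

(2) Here $r$ is even, so the block has type 1. A common vertex $z$ is a tip of both pieces and lies in no further edge. Take the edge of the triangle through $z$, and an edge of the block whose only tip is different from $z$. This matching meets at most $\frac{3r}2+L+1\leq2L$ edges, again a contradiction.

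(3) Let $Z$ be the set of these tips. Each triangle has $\frac{3r}2\geq6$ tips, which settles $j\leq2$. Each vertex is a tip of at most $r$ triangles, so by Hall's Theorem there is a matching $N$ with one edge from each of the $j$ triangles. Every edge that meets $N$ also meets $Z$. Hence $r\abs Z>(2r-1)j$ by \eqref{eq:min}, and so $\abs Z>7j/4$. This settles $j\geq4$. Finally, if $j=3$ and $\abs Z=6$, then $r=4$ and the three triangles have the same tips. Then $N$ meets at most $18+3=3L$ edges, which is impossible.
\end{proof}

Call a matching $M\subseteq\cH_0$ \emph{admissible} if it extends to a matching of $\cH$ by adding one edge from each piece. The empty matching is admissible, by Lemma~\ref{lem:pieces} and Hall's Theorem.

Obtain $\cH'$ from $\cH_0$ by identifying, in each block of type 2, the two vertices of each class. We regard $\cH'$ and $\cH_0$ as having the same edges. An identified vertex has degree at most $2$, so $\cH'$ is $k$-partite with maximum degree at most $r$. The two vertices of a class of $\cF$ meet all its edges, so an admissible matching is also a matching of $\cH'$. Intersections are taken in $\cH$ unless we specify $\cH'$.

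Choose an admissible matching $M$ that maximizes, in order of priority,
\begin{enumerate}
\item[(i)] $\abs M$,
\item[(ii)] $\sum_{e\in M}\sigma_{\cH'}(e)$,
\item[(iii)] the number of vertices of blocks that it covers.
\end{enumerate}
Fix an extension of $M$, and let $e_\cQ$ be the edge it takes from the piece $\cQ$. Declare every piece that meets $V(M)$ to be \emph{active}. Then repeatedly declare active any piece that meets $e_\cQ$ for an active piece $\cQ$. Let $W$ be the union of the edges $e_\cQ$ over all active $\cQ$. Inactive pieces are disjoint from $V(M)\cup W$, and a block is active only if it meets $V(M)$.

A block has an edge avoiding any two of its vertices from different classes, provided in type 1 that they are tips. Together with Lemma~\ref{lem:pieces} and Hall's Theorem, this gives the following rule.

\begin{quote}
$(*)$ Let $N\subseteq\cH_0$, and suppose that $N$ and one edge from each active piece form a matching. Suppose this matching covers at most two vertices of each inactive block, in different classes, and at most four vertices of inactive triangles altogether. Then $N$ is admissible.
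\end{quote}

\begin{claim}\label{cl:add}
Let $f\in\cH_0$ avoid $V(M)$. Then $f$ meets $W$. If $f\cap W$ is a single vertex, lying in $e_\cQ$, then every edge of $\cQ$ meets $f\cup V(M)\cup(W\setminus e_\cQ)$.
\end{claim}

\begin{proof}
Otherwise we can add $f$ to $M$, in the second case after replacing $e_\cQ$ by an edge of $\cQ$ that avoids the given set. This covers at most one vertex of each inactive block and at most three vertices of inactive triangles. By $(*)$, it contradicts (i).
\end{proof}

For $e\in M$, let $\cK_e$ consist of the edges of $\cH_0$ that avoid $W$ and that, in $\cH'$, meet $e$ but no other edge of $M$. We view $\cK_e$ as a subgraph of $\cH'$. It contains $e$.

\begin{claim}\label{cl:local}
For every $e\in M$ we have $\abs{\cK_e}-\sigma_{\cH'}(e)\leq(q-1)r-2$.
\end{claim}

\begin{proof}
Suppose that $f,f'\in\cK_e$ are disjoint in $\cH'$. Together they have at most two vertices in each block, and these lie in different classes. If there are any triangles, then $k=3$ and $\cH'=\cH_0$, so $f\cup f'$ has at most four vertices outside $e$. By $(*)$, $M-e+f+f'$ is admissible, contrary to (i). Hence $\cK_e$ is intersecting. In the same way, $M-e+f$ is admissible for every $f\in\cK_e$, and (ii) gives $\sigma_{\cH'}(e)\geq\sigma(\cK_e)$.

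If the claim fails, then by Lemma~\ref{lem:exact}, $\cK_e$ is a full plane, a block or a triangle in $\cH'$. There are none of these in $\cH_0$, so $\cK_e$ contains an identified vertex. In particular $k=3$ and $r$ is odd, and so $\cK_e$ is a copy of $\frac{r-1}2\cdot\cF$. The failure of the claim now gives $\sigma_{\cH'}(e)\leq r-1\leq\sigma_{\cH'}(f)$ for all $f\in\cK_e$.

Suppose that $e$ contains a vertex $v$ of a piece. That piece is an active block, and the vertex identified with $v$ lies in $W$. So the identified vertex has degree $1$ in $\cK_e$, whereas it should have degree $r-1\geq2$. Thus $e$ meets no piece. But some $f\in\cK_e$ meets a block, and $M-e+f$ contradicts (ii) or (iii).
\end{proof}

For $f\in\cH_0$, let $h(f)$ be the number of edges of $M$ that meet $f$ in $\cH'$. Call $f$ \emph{lonely} if $h(f)=0$ and $\abs{f\cap W}=1$. By Claim~\ref{cl:add}, we have $h(f)+\abs{f\cap W}\geq2$ unless $f$ is lonely or belongs to some $\cK_e$, and in those cases the sum is $1$.

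For an active piece $\cQ$, let $d_\cQ=\sum_{v\in e_\cQ}d_{\cH_0}(v)$, and let $p_\cQ$ be the number of lonely edges that meet $e_\cQ$. Summing over $f$, and using \eqref{eq:nbhd} and Claim~\ref{cl:local}, we get
\begin{align}
2\abs{\cH_0}&\leq\sum_{e\in M}\Big(\sum_{v\in e}d_{\cH'}(v)-\sigma_{\cH'}(e)+\abs{\cK_e}\Big)+\sum_{\cQ\text{ active}}(d_\cQ+p_\cQ)\notag\\
&\leq2L\abs M-\sum_{v\in V(M)}(r-d_{\cH'}(v))+\sum_{\cQ\text{ active}}(d_\cQ+p_\cQ).\label{eq:count}
\end{align}

\begin{claim}\label{cl:pay}
We have
\[
\sum_{\cQ\text{ active}}(d_\cQ+p_\cQ)\leq\sum_{v\in V(M)}(r-d_{\cH'}(v))+\sum_{\cQ\text{ active}}2(L-\abs\cQ).
\]
\end{claim}

\begin{proof}
We treat each active block separately and the active triangles together. These use disjoint sets of vertices $v\in V(M)$, by Lemma~\ref{lem:pieces}.

\noindent\emph{Blocks of type 1}. Some tip $v$ of $\cQ$ is covered by $M$, so $e_\cQ$ contains exactly one tip. Hence $d_\cQ+p_\cQ\leq2\leq r-1=r-d_{\cH'}(v)$.

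\noindent\emph{Blocks of type 2}. Suppose that $M$ covers $j\in\{1,2,3\}$ vertices of $\cQ$. They lie in different classes, and each contributes at least $r-2\geq1$ to the right side. Since $2(L-\abs\cQ)=2$, we need $d_\cQ+p_\cQ\leq j+2$. Now $d_\cQ\leq3$. A lonely edge cannot meet $e_\cQ$ in any of the $j$ classes just mentioned, so $p_\cQ\leq3-j$. This suffices for $j\geq2$. If $j=1$, then a lonely edge meeting $e_\cQ$ and the matching $M$ together cover just two vertices of $\cQ$, in different classes. Some edge of $\cQ$ avoids both, contrary to Claim~\ref{cl:add}. So $p_\cQ=0$.

\noindent\emph{Triangles}. Here $\cH'=\cH_0$. For an active triangle $\cQ$, let $z_\cQ$ be the tip in $e_\cQ$, and let $u_\cQ$ count the other tips of $\cQ$ that lie in $V(M)\cup W$. The way in which $\cQ$ became active shows that $u_\cQ\geq1$. Let $\theta(v)$ be the number of active triangles having $v$ as a tip. Then $d_{\cH_0}(v)\leq r-\theta(v)$, and $\sum_{v\in V(M)\cup W}\theta(v)=\sum_\cQ(u_\cQ+1)$. Therefore
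\[
\sum_\cQ d_\cQ-\sum_{v\in V(M):\,\theta(v)>0}(r-d_{\cH_0}(v))\leq\sum_\cQ(r-1-u_\cQ).
\]
Since $2(L-\abs\cQ)=r-2$, it remains to show that $p_\cQ\leq u_\cQ-1$.

We may assume $p_\cQ>0$, and clearly $p_\cQ\leq r-1$. The triangle has $\varphi=\frac{3r}2-1-u_\cQ$ tips outside $V(M)\cup W$. By Claim~\ref{cl:add}, every lonely edge through $z_\cQ$ contains all of them, so $\varphi\leq2$. If $\varphi\leq1$, then $u_\cQ-1\geq\frac{3r}2-3\geq r-1$, as required. If $\varphi=2$, then these lonely edges are parallel, and each consists of three tips of $\cQ$. If there were $r-1$ of them, each would meet only $r+2\leq L$ edges, contrary to \eqref{eq:min}. So $p_\cQ\leq r-2\leq\frac{3r}2-4=u_\cQ-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{eq:count} and Claim~\ref{cl:pay}, $\abs{\cH_0}\leq L\abs M+\sum_\cQ(L-\abs\cQ)$. We may take the sum over all pieces, since its terms are nonnegative. If there are $s$ pieces, this says that $\abs\cH\leq L(\abs M+s)$. As $M$ is admissible, $\abs M+s\leq\nu(\cH)$, so $\cH$ is not a counterexample.
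\end{proof}

\section{Stability for Large Degree}\label{large}

We prove Theorem~\ref{main3} first, since Theorem~\ref{main2} builds on it.

\begin{proof}[Proof of Theorem~\ref{main3}]
Implied constants depend only on $k$, and $\gamma$ is as in Lemma~\ref{lem:approx}. Choose a maximum matching $M$ of $\cH$ that maximizes $\sum_{e\in M}\sigma_\cH(e)$. For $e\in M$, let $\cK_e$ now consist of all edges that meet $e$ and no other edge of $M$. Then $\cK_e$ is intersecting and $\sigma_\cH(e)\geq\sigma(\cK_e)$. Put
\[
\lambda(e)=\sum_{v\in e}(r-d_\cH(v))+\big((q-1)r-\abs{\cK_e}+\sigma_\cH(e)\big).
\]
Both parts are nonnegative, the second by Lemma~\ref{lem:exact}, and $\psi(\cK_e)\geq(q-1)r-\lambda(e)$. Let $m_3$ be the number of edges that meet at least three edges of $M$. Every edge meets $M$, so \eqref{eq:nbhd} gives $2\abs\cH+m_3\leq2qr\abs M-\sum_e\lambda(e)$. In other words,
\[
m_3+\sum_{e\in M}\lambda(e)\leq2\Lambda.
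\]

Call $e\in M$ \emph{bad} if $\lambda(e)>\gamma r$. There are at most $2\Lambda/(\gamma r)$ bad edges. For every other $e$, Lemma~\ref{lem:approx} shows that $\cK_e$ is a plane or is spread, and we apply these terms only to such $e$. The $\cK_e$ are edge-disjoint. Every vertex of one of the planes, and every core vertex, has degree at least $(1-2\gamma)r>r/2$ in its $\cK_e$. So the planes and the cores are pairwise vertex-disjoint. If $N$ of the $\cK_e$ are spread, then the planes contain at least
\[
qr\nu(\cH)-4\Lambda-qr\Big(\frac{2\Lambda}{\gamma r}+N\Big)
\]
edges. It remains to prove that $rN=O(\Lambda)$, and we may assume $k=3$.

For each spread $\cK_e$, choose a vertex $z_e\in e$ outside its core. We have $d_\cH(z_e)\geq r-\lambda(e)$, so at least $(1-2\gamma)r$ edges $f$ through $z_e$ lie outside $\cK_e$. Each such $f$ meets at least two edges of $M$. We claim that $f$ meets three edges of $M$, a bad edge, or a core.

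Suppose not, and let $e'$ be the other edge of $M$ that $f$ meets. There is an edge $g'\in\cK_{e'}$ that avoids both $f$ and the core of $\cK_e$. If $\cK_{e'}$ is a plane, this follows from Lemma~\ref{lem:plane}. If it is spread, then these at most six vertices meet at most $6\gamma r<\abs{\cK_{e'}}$ of its edges. By the same count, some $g\in\cK_e$ avoids $f\cup g'$. Then $M-e-e'+f+g+g'$ is a larger matching, which proves the claim.

A core vertex of $\cK_e$ lies in at most $\gamma r$ edges outside $\cK_e$, and each $f$ contains at most three of the vertices $z_e$. Hence
\[
(1-2\gamma)rN\leq3\Big(2\Lambda+3r\cdot\frac{2\Lambda}{\gamma r}+3\gamma rN\Big).
\]
Since $\gamma\leq\frac1{20}$, this gives $rN=O(\Lambda)$.
\end{proof}

For Theorem~\ref{main2}, the idea is that a plane which is nearly full, but not full, sends out edges from its vertices in $A$. After a random sparsification these vertices have degree $1$, and Lemma~\ref{lem:leaf} counts their edges twice.

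\begin{proof}[Proof of Theorem~\ref{main2}]
It suffices to obtain the coefficient $(1+O(\xi))r$ for $0<\xi<\frac12$, where all implied constants are absolute. Delete edges so that every vertex of $A$ has degree exactly $r$. Write $\nu=\nu(\cH)$. Then $\abs\cH=rn$, and $\Lambda=2r\nu-rn$ satisfies $0\leq\Lambda\leq\varepsilon rn$.

Take the planes $\cP_1,\dots,\cP_t$ given by Theorem~\ref{main3}. We may assume that each includes all copies of its edges. Put $\delta_i=2r-\abs{\cP_i}$, so that $\cP_i$ is full exactly when $\delta_i=0$. Then
\begin{equation}\label{eq:def}
\sum_i\delta_i+2r(\nu-t)\leq\kappa\Lambda.
\end{equation}
At most $3\delta_i$ edges outside $\cP_i$ meet it, and exactly $\delta_i$ meet it in $A$.

Let $J=\lceil1/\xi\rceil$, and assume $r\geq\xi^{-2J-1}$. By \eqref{eq:def}, there is an $\eta\in\{\xi^2,\xi^4,\dots,\xi^{2J}\}$ for which the $\delta_i$ lying in $(\xi^2\eta r,\eta r]$ sum to $O(\xi\Lambda)$. Call $\cP_i$ \emph{small}, \emph{medium} or \emph{large} according as $\delta_i$ lies below, in or above this interval. There are $O(\xi\Lambda)$ medium planes and at most $\kappa\Lambda/(\eta r)=O(\xi\Lambda)$ large ones. Also $\nu-t=O(\xi\Lambda)$. Let $D$ be the sum of the $\delta_i$ over the small planes. We will show that
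\begin{equation}\label{eq:goal}
2D\leq(1+O(\xi))\Lambda.
\end{equation}
At most $D$ small planes fail to be full. So \eqref{eq:goal} shows that the number of full planes is at least $\nu-(\frac12+O(\xi))\Lambda\geq(1-(1+O(\xi))r\varepsilon)\frac n2$, as required.

Let $t'$ be the number of small and medium planes. Let $R$ be the set of edges that lie in no small plane and meet no medium plane. Let $R_A$ be the set of edges of $R$ whose vertex in $A$ belongs to a small plane. Then
\begin{equation}\label{eq:R}
\abs R\geq rn-2rt'+D-O(\xi\Lambda),\qquad\abs{R_A}\geq D-O(\xi\Lambda).
\end{equation}
All but $\kappa\Lambda$ edges of $R$ lie in large planes, so also $\abs R=O(\Lambda/\eta)$.

Make the following choices uniformly and independently. In each small plane, choose one of the four distinct edges. At each vertex of $A$ that meets $R_A$, pick one edge of $R_A$ through it. Say that $f\in R$ \emph{survives} if it avoids the chosen edges of the planes and, in case $f\in R_A$, it is picked. Any matching of surviving edges extends by one edge from each small or medium plane, so it has size at most $\nu-t'$.

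For $f\in R_A$, let $d_f$ be the degree in $R_A$ of its $A$-vertex, and let $d_f=1$ for other $f\in R$. By Lemma~\ref{lem:plane}, $f$ avoids some edge of each of the at most three small planes that it meets. So it survives with probability $p_f\geq1/(64d_f)$. Set $x_f=1/(rp_f)$ if $f$ survives and $x_f=0$ otherwise, and put $x(v)=\sum_{f\ni v}x_f$. Then $\E x_f=1/r$ and $\E x(v)=d_R(v)/r\leq1$.

If $f$ meets no small plane, then $x_f$ is constant. Each of the remaining $O(\Lambda)$ edges $f$ has $d_f\leq\xi^2\eta r$, and so $\E x_f^2\leq64\xi^2\eta/r$. For such an $f$, the variable $x_g$ is independent of $x_f$ unless $f$ and $g$ meet a common small plane, which happens for at most $9\xi^2\eta r$ edges $g$. Two distinct edges $f,g$ both survive with probability at most $1/(d_fd_g)$, so $\E x_fx_g\leq64^2/r^2$. It follows that
\[
\sum_v\Var x(v)=O(\xi^2\eta\Lambda/r).
\]

Write $z_+=\max(z,0)$. If $d_R(v)\leq r/2$, then $(x(v)-1)_+\leq2(x(v)-\E x(v))^2$. For each of the other $O(\Lambda/(\eta r))$ vertices, we use $\E(x(v)-1)_+\leq\sqrt{\Var x(v)}$. By the Cauchy--Schwarz inequality,
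\[
\sum_v\E(x(v)-1)_+=O(\xi\Lambda/r).
\]

Now apply Lemma~\ref{lem:leaf} to the surviving edges. Among these, every edge of $R_A$ has an $A$-vertex of degree $1$. The resulting function $y$ gives
\[
\sum_{f\in R}x_f+\sum_{f\in R_A}x_f\leq\sum_vy(v)x(v)\leq2(\nu-t')+2\sum_v(x(v)-1)_+.
\]
Taking expectations, we find that $\abs R+\abs{R_A}\leq2r(\nu-t')+O(\xi\Lambda)$. Together with \eqref{eq:R}, this proves \eqref{eq:goal}.
\end{proof}

\section{Hypergraphs Without Full Planes}\label{last}

We first check that our bounds are sharp in the senses claimed. If a full plane exists, then $t$ full planes and $\nu-t$ blocks of type 1, all disjoint, give equality in Theorem~\ref{main}. If $k=3$ and $r$ is odd, then necessarily $t=0$. In this case, add one copy of an edge to $\frac{r-1}2\cdot\cF$, as in~\cite{HN}. The result is intersecting, with $2r-1$ edges and maximum degree $r$, and disjoint copies of it give equality. In particular we obtain the following.

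\begin{cor}
Let $r\geq2$. The maximum number of edges in a $3$-partite $3$-graph with maximum degree at most $r$ and matching number $\nu$ is $2r\nu$ if $r$ is even, and $(2r-1)\nu$ if $r$ is odd.
\end{cor}

Next, take $r$ disjoint copies of one of these intersecting examples with $qr-1$ edges. Each copy has one vertex of degree $r-1$ in $A$. Join each of these vertices by an edge to the same $q$ new vertices. The resulting $k$-graph satisfies the degree conditions of Corollary~\ref{cor:main} with $n=qr$. It contains no full plane, and its matching number is at most $r+1=(1+\frac1r)\frac nq$. So the coefficient in Corollary~\ref{cor:main} must be at least $r$, and Theorem~\ref{main2} is asymptotically best possible.

Aharoni, Kotlar and Ziv asked whether a $3$-graph without parallel edges that satisfies these degree conditions must have $\nu\geq(1+\alpha)\frac n2$ for some $\alpha=\alpha(r)>0$, when $r\geq3$ (see~\cite{HN}). Haxell and Narins obtained $\alpha=(72r^2-150r+77)^{-1}$. We can now take $\alpha$ independent of $r$.

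\begin{cor}
Let $r\geq3$, and let $\cH$ be a $3$-partite $3$-graph without parallel edges that satisfies the degree conditions of Corollary~\ref{cor:main}. Then $\nu(\cH)\geq(1+\alpha)\frac n2$, where $\alpha=\max\{\frac1{2r-1},\frac1{3\kappa(3)}\}$.
\end{cor}

\begin{proof}
There is no full plane, so the first value follows from Corollary~\ref{cor:main}. For the second, we may assume $\abs\cH=rn$. Every plane in $\cH$ has four edges, so Theorem~\ref{main3} gives $4\nu\geq2r\nu-\kappa(2r\nu-rn)$. Hence $2\nu-n\geq\frac{2\nu}{3\kappa}\geq\frac n{3\kappa}$.
\end{proof}

For $r=3$, Corollary~\ref{cor:main} gives $\nu\geq3n/5$ even when parallel edges are allowed. Cavenagh, Kuhl and Wanless~\cite{CKW} proved this bound for $3$-regular $3$-partite $3$-graphs in which two edges share at most one vertex.

It remains open to find the exact coefficient in Corollary~\ref{cor:main} for each $r$. For $k=3$, the regular examples in~\cite{HN} show that it is at least $r$ for odd $r$, and at least $r+1$ for even $r$. Our upper bound $2r-1$ matches these only when $r=2$. Theorem~\ref{main2} suggests that the examples give the truth.

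\begin{conj}
For $k=3$, Corollary~\ref{cor:main} holds with coefficient $r$ for every odd $r\geq3$, and with coefficient $r+1$ for every even $r$.
\end{conj}

For $r=3$ this asserts that $\nu\geq2n/3$, which would include the case $r=3$ of the two conjectures stated at the end of~\cite{HN}.

\begin{thebibliography}{99}

\bibitem{AB} R. Aharoni and E. Berger, The intersection of a matroid and a simplicial complex, \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem{brooks} R. L. Brooks, On colouring the nodes of a network, \emph{Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.

\bibitem{CKW} N. J. Cavenagh, J. Kuhl and I. M. Wanless, Longest partial transversals in plexes, \emph{Ann. Comb.} 18 (2014), 419--428.

\bibitem{CH} V. Chv\'atal and D. Hanson, Degrees and matchings, \emph{J. Combin. Theory Ser. B} 20 (1976), 128--138.

\bibitem{faj} S. Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.} 21 (1978), 269--274.

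\bibitem{furedi} Z. F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

\bibitem{HN} P. Haxell and L. Narins, A stability theorem for matchings in tripartite $3$-graphs, \emph{Combin. Probab. Comput.} 27 (2018), 774--793. arXiv:1701.06451.

\bibitem{HNS} P. Haxell, L. Narins and T. Szab\'o, Extremal hypergraphs for Ryser's Conjecture, \emph{J. Combin. Theory Ser. A} 158 (2018), 492--547.

\bibitem{HS} C. A. J. Hurkens and A. Schrijver, On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems, \emph{SIAM J. Discrete Math.} 2 (1989), 68--72.

\bibitem{khare} N. Khare, Size of a $3$-uniform linear hypergraph, arXiv:1304.4791.

\bibitem{MD} N. S. Mendelsohn and A. L. Dulmage, Some generalizations of the problem of distinct representatives, \emph{Canad. J. Math.} 10 (1958), 230--241.

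\end{thebibliography}

\end{document}
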